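\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\BC}{\mathrm{BCube}}

\begin{document}

\title{Hop-Independent Fidelity at the Cut-Set Yield: The Single-Round Capacity of BCube Quantum Data Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server-centric quantum data center grows by adding switch layers, and every layer lengthens its routes. If entanglement is swapped along whole routes before purification, the link Werner parameter $w$ and the link success probability $p$ must both approach one as the diameter grows. We ask whether this limit belongs to the network or to the protocol. To answer, we determine the asymptotic yield of one round of link generation in $\BC(n,k)$, with $m$ attempts per link and ideal local operations. First, there is a threshold $w_c\le3^{-1/3}\approx0.693$ that depends on neither $p$ nor $k$. Above it, for every $p>0$, any two quantum processing units (QPUs) can obtain $(1-o(1))(k+1)mpE(w)$ Bell pairs with vanishing error, where $E(w)$ is the distillable entanglement of a Werner pair. This meets the cut-set bound. At or below the threshold, the capacity is zero. Second, extra multiplexing on $O(\log^2k)$ layers, a vanishing relative overhead, extends the same yield to every entangled Werner state, $w>1/3$. Third, for $n=2$ and $w>w_c$, all QPUs can be served at once in an arbitrary pairing, at a constant yield per request. A flat BCube therefore supports hop-independent fidelity and yield at unbounded scale, with link requirements that do not tighten as it grows.
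\end{abstract}

\begin{IEEEkeywords}
Entanglement distribution, quantum data center network, entanglement purification, network capacity.
\end{IEEEkeywords}

\section{Introduction}

Quantum data centers join many quantum processing units (QPUs) by distributing entanglement among them. In server-centric designs such as BCube, the QPUs also act as relays, so the network can grow without a large switching core~\cite{Guo,Pouryousef}. The cost is distance. A $\BC(n,k)$ network has diameter $k+1$, and every swap along a route lowers the fidelity of the delivered state.

Azari \emph{et al.} proposed a benchmark for such networks: a multi-hop connection should match an elementary link in both fidelity and yield~\cite{AzariBB,HIQDC}. They meet it by swapping along the edge-disjoint shortest paths of BCube and purifying at the two ends. The operating points they tabulate for $k\le10$ all have link Werner parameter $w>0.974$ and link success probability $p>0.949$. Moreover, the raw copies become separable once $w^{k+1}\le1/3$. They conclude that path diversity alone cannot support unbounded growth of a flat BCube, and they introduce the modular HI-QDC architecture to contain the diameter.

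Earlier work shows that purification inside a network can do better in other settings. Quantum repeaters purify many copies of each link before swapping~\cite{Briegel}. With unboundedly many uses of every link, the end-to-end capacity is governed by a minimum cut~\cite{Pirandola}, but a single round can yield far less than this aggregated limit~\cite{KimPopovski}. For a single round, error correction on two- and three-dimensional lattices gives constant-fidelity entanglement at any distance when the noise is small enough~\cite{RBH,Perseguers,HarleyKoenig}. Since lattices embed in large hypercubes, the mere existence of a distance-independent threshold is not new. Purification over alternative paths has also been studied for one copy of a Werner network~\cite{Lapeyre,Lavi}. Closest to our method, Refs.~\cite{Contreras,Lledo,Balmaseda} distill over many short disjoint paths in highly connected graphs and obtain a fixed target state with fidelity tending to one. None of these results determines the single-round yield of a noisy BCube.

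This leads to our question: how many high-fidelity Bell pairs can a flat BCube deliver in one round, when each link holds only a fixed number of noisy pairs? We show that, above a constant threshold in $w$, it delivers asymptotically as many as if all $k+1$ ports of one endpoint were wired directly to the other. No protocol can do better, and the threshold does not involve $p$. We then lower the threshold to $1/3$, the boundary of entanglement, with vanishing relative hardware overhead. Finally, we show that a binary BCube can serve all of its QPUs simultaneously.

The constructions build on two classical ideas: bypassing random faults in a hypercube by short detours~\cite{HLN}, and routing through random intermediate nodes~\cite{Valiant}. Hypercube routing has also been used to switch arbitrary pairings of Bell pairs~\cite{Miguel}. The additional step here is to let a vanishing fraction of the layers protect the routes carried by all the others, so that asymptotically no yield is lost.

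Section~\ref{sec:blackbox} sets out the model and the cut-set bound. Section~\ref{sec:arch} describes the architecture, and Section~\ref{sec:analysis} states the resulting resource guarantees. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} discuss the results and conclude. The Appendix contains the proofs.

\section{Black-Box Analysis of a Single Round}
\label{sec:blackbox}

\subsection{Model and Purification Framework}

Write $D=k+1$. A $\BC(n,k)$ has $N=n^D$ QPUs with addresses in $\{0,\dots,n-1\}^D$. A layer-$i$ switch serves the $n$ QPUs whose addresses agree outside coordinate $i$, and each QPU has one port in each layer.

At the start of a round, every switch joins its ports in disjoint pairs, which we call \emph{links}. The pairing may depend on the request and on shared randomness. For $n=2$ there is nothing to choose. Each link then makes $m$ generation attempts. All attempts succeed independently with probability $p\in(0,1]$. A success is heralded and leaves the Werner state
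\begin{equation}
\rho_w=w\,\Phi+\frac{1-w}{4}I_4,
\end{equation}
where $\Phi$ is the projector onto a Bell state. No further entanglement is generated, and the QPUs continue by local operations and classical communication (LOCC). As in~\cite{HIQDC}, gates and memories are ideal.

A protocol delivers $M$ pairs with \emph{error} $\varepsilon$ if its output, averaged over all outcomes, has overlap at least $1-\varepsilon$ with $\Phi^{\otimes M}$. A rate $R$ is \emph{achievable} if every two distinct QPUs can be given $\lfloor RD\rfloor$ pairs with an error that tends to zero as $k\to\infty$, uniformly in the two QPUs. The \emph{single-round capacity} $C$ is the supremum of achievable rates. It is measured in Bell pairs per port.

We use the following standard facts~\cite{BBPSSW,BDSW}. Twirling turns a two-qubit state of fidelity $F$ into $\rho_v$ with $v=(4F-1)/3$. Swapping $\rho_u$ with $\rho_v$ gives $\rho_{uv}$. Let $E(w)$ be the distillable entanglement of $\rho_w$ under two-way LOCC. For $w\le1/3$ the state is separable and $E(w)=0$. For $w>1/3$ we have $E(w)>0$. With $F=(1+3w)/4$, hashing gives
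\begin{equation}
\label{eq:hash}
E(w)\ge1+F\log_2F+(1-F)\log_2\frac{1-F}{3}.
\end{equation}

\subsection{Resource Limits}

Treat everything outside the source QPU as one black box. The source shares about $mpD$ Werner pairs with this box. Hence, for any protocol,
\begin{equation}
\label{eq:cut}
C\le mpE(w).
\end{equation}
This is the cut-set bound; see Lemma~\ref{lem:cut}.

End-to-end purification falls far below it. In the scheme of~\cite{HIQDC}, two diameter-apart QPUs receive on average $mDp^D$ copies of $\rho_{w^D}$. These copies must be entangled, and their mean number must be at least the link yield $mp$. This requires
\begin{equation}
\label{eq:old}
w>3^{-1/D},\qquad p\ge D^{-1/(D-1)},
\end{equation}
and both bounds tend to one. The obstacle to purifying earlier is that a link holds at most $m$ pairs. For $m=1$, it has nothing to purify with.

\section{Architecture}
\label{sec:arch}

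Relabeling the symbols in any coordinate is a symmetry of BCube. We may therefore write the requested QPUs as $A=0$ and $B=1_S$, where $1_S$ is the indicator vector of a nonempty set $S$ of layers. All routes will lie in the binary cube $\{0,1\}^D$. We write $e_i=1_{\{i\}}$ and use $\oplus$ for addition modulo two.

\subsection{Seeds, Detours, and Trunks}

The basic component is a protocol of fixed size. A \emph{seed} for $(w,m)$ is a single-round protocol on $\BC(n,j-1)$, for some $j\ge1$, run at $p=1$. It must have a heralded outcome of positive probability after which two fixed, distinct QPUs hold $\rho_v$ with
\begin{equation}
\label{eq:seed}
v^2w>1/3.
\end{equation}
By symmetry, these two \emph{terminals} are $0$ and $1_V$ for a nonempty set $V$. We define
\begin{equation}
w_c=w_c(n,m)=\inf\{w:\text{a seed for $(w,m)$ exists}\}.
\end{equation}
The simplest seed is one raw link, with $j=1$ and $v=w$. It satisfies~\eqref{eq:seed} whenever $w>3^{-1/3}$.

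Consider an edge $\{x,x\oplus e_i\}$ of the binary cube. Choose a \emph{block} $T$ of $j$ layers with $i\notin T$, and identify it with the layers of the seed. Let $V_T\subseteq T$ correspond to $V$. The \emph{detour} through $T$ is
\begin{equation}
\label{eq:detour}
x\ \to\ x\oplus1_{V_T}\ \to\ x\oplus1_{V_T}\oplus e_i\ \to\ x\oplus e_i .
\end{equation}
Its first and last steps run the seed in the two sub-BCubes obtained from $x$ and from $x\oplus e_i$ by varying the coordinates in $T$. Its middle step, the \emph{rung}, is a raw layer-$i$ link. When all three steps succeed, swapping leaves $\rho_{v^2w}$ between the ends of the edge. This state is entangled by~\eqref{eq:seed}. For the simplest seed, a detour is just a path of length three.

Detours through disjoint blocks use disjoint switches. An edge with $b$ such detours can therefore distill $\Omega(b)$ Bell pairs with error $2^{-\Omega(b)}$. We call such an edge a \emph{trunk}, and say that it \emph{claims} the switches of its detours.

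Different trunks may claim the same switch. We then award the switch to one claimant at random. If each switch has boundedly many claimants, this only multiplies the success probability of a detour by a constant. The same is true of link failures, which is why the threshold does not depend on $p$.

\subsection{The Hub Protocol}

Trunks use their links inefficiently, so they cannot be used at $A$ or $B$, where every link counts toward~\eqref{eq:cut}. We use them only in the interior, where links are plentiful. The protocol has four steps.
\begin{enumerate}
\item Reserve a small set of $r$ layers for detours. Choose about $D-r$ disjoint paths from $A$ to $B$, and join consecutive paths by short connectors near $A$.
\item Turn the connectors and the inner edges of the paths into trunks. Leave the first and last edge of each path raw.
\item Divide the paths into groups, and choose one neighbor of $A$ in each group as its \emph{hub}. Teleport to the hub, over trunks, the far halves of the group's raw pairs with $A$ and with $B$.
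\item Each hub distills with $A$ and with $B$, and then swaps.
\end{enumerate}
The states distilled in the last step carry the noise of one link, whatever the distance from $A$ to $B$. This is why the yield is set by $E(w)$.

\subsection{Limitations and Benefits}

The protocol needs no modular hierarchy or port multiplexers. One request uses $O(k^3)$ switches. In exchange, it uses non-shortest paths, several rounds of classical communication, and distillation blocks that grow with $k$. A flat BCube also has up to twice as many stations as a two-level HI-QDC with the same number of QPUs~\cite{HIQDC}.

\section{Topology-Aware Resource Analysis}
\label{sec:analysis}

We consider three regimes: one request on uniform hardware, one request with a few enhanced layers, and simultaneous requests from all QPUs.

\subsection{Reaching the Cut-Set Yield}

\begin{theorem}
\label{thm:main}
Let $n\ge2$ and $m\ge1$. The threshold satisfies $1/3\le w_c\le3^{-1/3}$ and tends to $1/3$ as $m\to\infty$. For every $p\in(0,1]$,
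\begin{equation}
C=\begin{cases}mpE(w),&w>w_c,\\0,&w\le w_c.\end{cases}
\end{equation}
Above the threshold, every rate below $C$ is achievable with error $2^{-\Omega(k)}$. For $1/3<w\le w_c$, no protocol gives two QPUs a fidelity above $(1+\sqrt{3/w})/4$, for any $k$, even after post-selection.
\end{theorem}

The capacity thus takes no value between zero and the cut-set bound. The theorem also settles the benchmark of~\cite{HIQDC} for large networks. Fix $w_c<w<1$ and $p>0$. For all large $k$, any two QPUs can obtain more than $mp$ pairs, each of higher fidelity than an elementary link. This holds at every distance and without multiplexing when $w>3^{-1/3}$.

For example, take $w=0.9$, $p=0.5$, and $m=1$. Since $0.9^{11}<1/3$, end-to-end purification produces no entanglement across the diameter for any $k\ge10$. In contrast, \eqref{eq:hash} gives $E(0.9)>0.49$, so Theorem~\ref{thm:main} provides more than $0.24(k+1)$ nearly perfect pairs for large $k$.

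\subsection{Toward the Entanglement Threshold}

Theorem~\ref{thm:main} does not give the exact value of $w_c$. However, seeds run only in the reserved layers, so it is enough to improve those layers.

\begin{theorem}
\label{thm:enhanced}
Fix any $3\lceil(\log_2D)^2\rceil$ layers before the request is known. Give their links $\max\{m,\lceil\log_2D\rceil\}$ attempts, and leave all other links with $m$ attempts. Then, for all $n\ge2$, $m\ge1$, $p\in(0,1]$, and $w\in[0,1]$,
\begin{equation}
C=mpE(w).
\end{equation}
For a fixed $w>1/3$, the multiplexing $\lceil\log_2D\rceil$ can be replaced by a constant that depends only on $w$.
\end{theorem}

The modification adds $O(\log^3k)$ attempts to the $m(k+1)$ that a QPU already makes. With this vanishing relative overhead, both the yield and the range of usable links are optimal.

\subsection{Serving All QPUs at Once}

In a two-level HI-QDC with $N$ QPUs, only $\sqrt{nN}$ of them can take part in cross-module connections at one time~\cite{HIQDC}. The flat binary network has no such restriction.

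\begin{theorem}
\label{thm:all}
Let $n=2$, $w>w_c(2,m)$, and $p>0$. There is a constant $\eta>0$ such that the following holds for all large $k$. For any partition of the QPUs into $N/2$ requested pairs, one round serves each request with probability at least $\eta$. Service is heralded, and a served request receives a Bell pair with error $2^{-\Omega(\sqrt k)}$.

Conversely, suppose each QPU requests its antipode. Then no protocol whose delivered pairs have vanishing error attains an expected yield above $(1+o(1))mp$ per request, on average over the requests.
\end{theorem}

The worst-case aggregate yield is therefore $\Theta(N)$ per round, the same order as for noiseless links. Here the interior has no surplus of links. The proof makes only a $\Theta(1/\sqrt k)$ fraction of the edges into trunks, each carrying $\Theta(\sqrt k)$ pairs, and replaces every edge of the cube by a path of three trunks.

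\section{Discussion}
\label{sec:discussion}

The results are asymptotic in $k$, and their constants are not optimized. The dimension at which the protocol becomes useful may be impractically large, especially for small $p$ or for $w$ near the threshold. We claim no improvement to the numerical operating points of~\cite{HIQDC} at $k\le10$. The results instead identify which requirements are intrinsic to the topology. The conditions in~\eqref{eq:old} are not: they come from postponing purification to the endpoints.

Two limitations concern the mathematics. For fixed $m$, we do not know whether $w_c$ is strictly larger than $1/3$. Any new seed gives an upper bound on it, and Remark~\ref{rem:four} gives $w_c(n,4)<0.516$. In addition, Theorem~\ref{thm:all} covers only $n=2$ and determines the simultaneous yield only up to a factor that depends on $w$, $p$, and $m$.

A further limitation concerns the devices. We assume ideal gates and memories, whereas some lattice constructions tolerate faulty local operations~\cite{HarleyKoenig}. Finding the yield of BCube under such faults is a natural next step.

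\section{Conclusion}
\label{sec:conclusion}

We determined the single-round capacity of BCube with probabilistic Werner links. Above a threshold that is at most $3^{-1/3}$ and independent of the link success probability, the capacity equals the cut-set bound. Otherwise it is zero. A vanishing amount of extra multiplexing extends the cut-set yield to all entangled Werner links, and a binary BCube can serve all of its QPUs together at constant yield. Each result uses the short cycles of the topology to remove noise in the interior, so that the performance of a connection no longer depends on its length.

\appendix

This appendix proves Theorems~\ref{thm:main}--\ref{thm:all}. Constants may depend on the link parameters, on $n$, on the seed, and on the target rate, but not on $D$ or on the request.

We use one elementary fact about errors throughout. If disjoint sets of pairs have errors $\varepsilon_1,\dots,\varepsilon_s$, their joint error is at most $\sum_i\varepsilon_i$, because the corresponding projectors commute. Their joint state is then within trace distance $(\sum_i\varepsilon_i)^{1/2}$ of the ideal one. Treating them as perfect changes the final error by at most this amount.

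\subsection{Black-Box Lemmas}

The first two lemmas are standard, and we include them in the form we need.

\begin{lemma}
\label{lem:distill}
Fix $u>1/3$, $q>0$, and $0<R<qE(u)$. Two parties make $L$ independent heralded attempts, each leaving $\rho_u$ with probability at least $q$. Then they can obtain $\lceil RL\rceil$ pairs with error $2^{-\Omega(L)}$.
\end{lemma}

\begin{IEEEproof}
For any fixed $q'<q$, at least $q'L$ attempts succeed except with probability $2^{-\Omega(L)}$. It therefore suffices to treat $q=1$.

Choose $R<R'<E(u)$ and $\varepsilon>0$ with $(1-5\varepsilon)R'>R$. By the definition of $E(u)$, some number $L_0$ of copies yields $M_0\ge\max\{R'L_0,1/\varepsilon\}$ pairs with error $\varepsilon$. A bilateral Pauli twirl makes this output a mixture of strings of Bell states. The mixture has entropy at most $1+2\varepsilon M_0\le3\varepsilon M_0$.

Repeat on $s=\lfloor L/L_0\rfloor$ independent batches. Except with probability $2^{-\Omega(s)}$, the total string lies in a typical set of size at most $2^{4\varepsilon M_0s}$. Each round of hashing consumes one pair and lets a given false candidate survive with probability at most $1/2$~\cite{BDSW}. After $\lceil5\varepsilon M_0s\rceil$ rounds, the remaining string is identified except with probability $2^{-\Omega(s)}$. For large $L$, at least $\lceil RL\rceil$ pairs remain.
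\end{IEEEproof}

\begin{lemma}
\label{lem:cut}
If every QPU takes part in at most $mD+o(D)$ attempts, then $C\le mpE(w)$.
\end{lemma}

\begin{IEEEproof}
Merge all QPUs other than $A$ into one party, which can prepare locally every pair not involving $A$. Fix $\delta>0$. With probability tending to one, at most $(1+\delta)mpD$ of the attempts at $A$ succeed. Two parties holding that many copies of $\rho_w$ can therefore simulate the round with vanishing additional error. Given $L$ copies, they take $D=\lfloor L/((1+\delta)mp)\rfloor$. An achievable rate $R$ then gives a bipartite distillation protocol of rate $R/((1+\delta)mp)$. Hence $R\le(1+\delta)mpE(w)$ for every $\delta>0$.
\end{IEEEproof}

\subsection{Seeds and Trunks}

\begin{lemma}
\label{lem:threshold}
A seed for $(w,m)$ exists if and only if $w>w_c(n,m)$. Moreover, $1/3\le w_c\le3^{-1/3}$. For every $w>1/3$ there is an $m_0$, independent of $n$, such that $w>w_c(n,m)$ for all $m\ge m_0$.
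\end{lemma}

\begin{IEEEproof}
A seed for $w$ gives one for every $w'>w$, since the QPUs can first depolarize each pair to $\rho_w$. For a fixed protocol ending in a twirl, the acceptance probability and $v$ are continuous in $w$ wherever the former is positive. As~\eqref{eq:seed} is strict, the seed also works for slightly smaller $w$. The set of $w$ admitting a seed is therefore $(w_c,1]$. The lower bound on $w_c$ follows from $v\le1$, and the upper bound from the raw link.

A successful step of the recurrence protocol~\cite{BBPSSW} maps two copies of $\rho_u$ to $\rho_{f(u)}$, where
\[
f(u)=\frac{4u^2+2u}{3(1+u^2)}=u+\frac{u(3u-1)(1-u)}{3(1+u^2)}.
\]
The iterates of $f$ thus increase to one from any $w\in(1/3,1)$. Some iterate $v=f^{\circ a}(w)$ satisfies~\eqref{eq:seed}. Running $a$ levels of recurrence on one link is a seed whenever $m\ge2^a$.
\end{IEEEproof}

\begin{lemma}
\label{lem:trunk}
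Fix $p>0$, an integer $K\ge1$, and a seed for $(w,m_0)$. There is $c_1>0$ such that the following holds for all large $b$. Suppose each trunk in a family has $b$ detours through pairwise disjoint blocks, whose layers have multiplexing at least $m_0$. Suppose no switch is claimed by more than $K$ trunks. Then one round, using only claimed switches, gives every trunk $\lfloor c_1b\rfloor$ pairs with error at most $2^{-c_1b}$.
\end{lemma}

\begin{IEEEproof}
Award each switch to a uniformly random claimant, independently of all other switches. The winner configures the switch and keeps the pairs it generates.

Fix a trunk in layer $i$. The two seeds of one detour lie in sub-BCubes that differ in coordinate $i$. Seeds of different detours use different layers. The rungs use different layer-$i$ switches, because the sets $V_T$ are nonempty and disjoint. The $b$ detours thus use disjoint switches and succeed independently.

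One detour uses at most $\sigma=2jn^{j-1}+1$ switches. Let $\theta>0$ be the probability that all attempts used by one seed succeed and that the seed then accepts. A detour succeeds with probability at least $K^{-\sigma}\theta^2p$, which is a positive constant. It then leaves $\rho_{v^2w}$, and $v^2w>1/3$. Lemma~\ref{lem:distill} completes the proof. No independence between different trunks is needed.
\end{IEEEproof}

\subsection{One Request}

For a set $\mathcal R$ of reserved layers, the \emph{base cube} is the binary cube on the other layers. The \emph{fiber} of a base vertex $y$ is the set of all QPUs whose coordinates outside $\mathcal R$ equal $y$. An edge \emph{meets} a fiber if one of its endpoints lies in it.

\begin{lemma}
\label{lem:layout}
Let $r\ge2$, and fix a pool of $3r$ layers. For any $A=0$ and $B=1_S$ with $S\ne\emptyset$, there are a set $\mathcal R$ of $r$ layers from the pool and $s\ge D-r-2$ edge-disjoint paths $P_1,\dots,P_s$ from $A$ to $B$ with the following properties.
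\begin{enumerate}
\item Each path has at least three edges. The first and last edges of the paths use $2s$ different switches.
\item The second vertices of $P_a$ and $P_{a+1}$ are joined by a two-edge connector, and different connectors share no edge.
\item Take as trunks all connector edges and all path edges other than the first and last. There are at most $2D^2$ trunks. Every fiber meets at most five of them, and the fibers of $A$ and $B$ meet none.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
If at least $r$ layers of the pool lie outside $S$, choose $\mathcal R$ among them. Otherwise, at least $2r+1$ lie in $S$, and we choose $\mathcal R$ among those. Put $S'=S\setminus\mathcal R$. Then $|S'|\ge1$ in the first case and $|S'|\ge r+1$ in the second.

We start from the usual parallel paths~\cite{Guo,HIQDC} between $0$ and $1_{S'}$ in the base cube. Fix a cyclic order on $S'$. For $i\in S'$, flip the coordinates of $S'$ in this order, beginning with $i$. For $i\notin S'\cup\mathcal R$, flip $i$, then all of $S'$, and then $i$ again.

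An interior vertex of a path of the first kind is a nonempty proper cyclic arc of $S'$, which determines its starting point $i$. An interior vertex of a path of the second kind has $i$ as its only nonzero coordinate outside $S'$. The $D-r$ paths therefore have disjoint interiors. Their first layers are distinct, as are their last layers. If $|S'|\le2$, discard the paths of the first kind. The $s\ge D-r-2$ remaining paths have at least three edges.

If $\mathcal R\cap S=\emptyset$, these are already paths from $A$ to $B$. If $\mathcal R\subseteq S$, each has at least $r$ interior vertices. For $t=1,\dots,r$, we then insert at its $t$-th interior vertex a step that flips the $t$-th layer of $\mathcal R$. The resulting path ends at $B$. In either case, $A$ and $B$ share a switch only if $|S|=1$, and then no remaining path begins or ends in that layer. This proves the first property.

Let $i_a$ be the first layer of $P_a$. The connectors are
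\[
e_{i_a}\ \to\ e_{i_a}\oplus e_{i_{a+1}}\ \to\ e_{i_{a+1}},\qquad1\le a<s.
\]
Their middle vertices are distinct, so they share no edge. A middle vertex could equal $1_{S'}$ only if $S'=\{i_a,i_{a+1}\}$, and then those two paths were discarded. Hence no trunk meets the fiber of $A$ or $B$.

Any other base vertex is interior to at most one path. Its fiber thus meets at most three path edges: one incoming, one inserted, and one outgoing. It also meets at most two connector edges. Finally, each path has at most $D-1$ inner edges, so there are at most $D(D+1)\le2D^2$ trunks.
\end{IEEEproof}

\begin{lemma}
\label{lem:hub}
Fix $\delta\in(0,1)$, $p>0$, integers $m,m_0\ge1$, and $w>w_c(n,m_0)$. There are $c,r_0>0$ such that the following holds for $r_0\le r\le D/3$. Suppose every layer has multiplexing at least $m$, and some $3r$ layers have multiplexing at least $m_0$. Then any two QPUs can obtain at least
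\begin{equation}
\label{eq:finite}
(1-\delta)\,mpE(w)\,(D-2r-2)
\end{equation}
pairs with error at most $D\,2^{-cr}$.
\end{lemma}

\begin{IEEEproof}
Take a seed for $(w,m_0)$, and apply Lemma~\ref{lem:layout} with these $3r$ layers as the pool. Give every trunk $b=\lfloor(r-1)/j\rfloor$ detours through disjoint blocks of $\mathcal R$ that avoid the trunk's own layer.

We first bound the claims. A switch in a layer of $\mathcal R$ is claimed only if it lies inside a fiber, and every claimant meets that fiber. A switch in another layer can be claimed only for a rung. It then has QPUs in exactly two fibers, and every claimant meets both. Thus each switch has at most five claimants, and no switch of $A$ or $B$ is claimed.

By Lemma~\ref{lem:trunk}, every trunk receives $\lfloor c_1b\rfloor$ pairs with error $2^{-c_1b}$. These pairs are independent of the raw pairs generated on the first and last edges of the paths. On those edges we use $m$ attempts each. For now, treat the trunk pairs as perfect.

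Let $L=\lfloor\gamma r\rfloor$, where the constant $\gamma\in(0,1]$ is small enough that
\[
(2L+1)m\le\lfloor c_1b\rfloor
\]
for all large $r$. Divide the paths into consecutive groups of $L$, discarding an incomplete final group. At least $s-L\ge D-2r-2$ paths remain. The hub of a group is the second vertex of its first path.

On each path, the neighbor of $B$ teleports its halves of the raw pairs with $B$ back along the path to the neighbor of $A$. That QPU sends them to the hub along the connectors, together with its own halves of the raw pairs with $A$. A trunk carries at most $m$ qubits as a path edge and at most $2mL$ as a connector edge. It therefore has enough pairs.

Each hub now holds the outcomes of $mL$ independent attempts with $A$ and of $mL$ with $B$. By Lemma~\ref{lem:distill}, it distills $\lceil(1-\delta)mpE(w)L\rceil$ pairs with each of them, with error $2^{-\Omega(r)}$. Swapping at the hubs and summing over the groups gives~\eqref{eq:finite}.

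There are at most $2D^2$ trunks and at most $2D$ hub distillations, each with error $2^{-\Omega(r)}$. The total error is therefore at most $D\,2^{-cr}$ for suitable $c$ and $r_0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The statements about $w_c$ are in Lemma~\ref{lem:threshold}. For $w>w_c$, apply Lemma~\ref{lem:hub} with $m_0=m$, $\delta<1/3$, and $r=\lfloor\delta D\rfloor$. The yield is at least $(1-\delta)(1-2\delta)mpE(w)D-O(1)$, and the error is $2^{-\Omega(D)}$. Since $\delta$ is arbitrary, every rate below $mpE(w)$ is achievable. Lemma~\ref{lem:cut} gives the converse.

Now let $1/3<w\le w_c$. Any protocol can be simulated at $p=1$ by discarding pairs at random. Suppose some outcome of positive probability left two QPUs with fidelity above $(1+\sqrt{3/w})/4$. Twirling would give $v>(3w)^{-1/2}$, and hence a seed. This contradicts Lemma~\ref{lem:threshold}. The fidelity is thus bounded away from one uniformly in $k$, so $C=0$. For $w\le1/3$, Lemma~\ref{lem:cut} gives $C=0$.
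\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:enhanced}]
Each QPU makes $mD+o(D)$ attempts, so Lemma~\ref{lem:cut} gives the upper bound. This also settles $w\le1/3$. For $w>1/3$, take the constant $m_0$ of Lemma~\ref{lem:threshold}. The enhanced layers have multiplexing at least $m_0$ for large $D$. Apply Lemma~\ref{lem:hub} with $r=\lceil(\log_2D)^2\rceil$. For every fixed $\delta$, the error $D2^{-cr}$ tends to zero, and the yield per port tends to $(1-\delta)mpE(w)$. Only $m_0$ attempts per enhanced link are needed for the seeds, which proves the last statement.
\end{IEEEproof}

\begin{remark}
\label{rem:four}
The $4$-to-$1$ protocol of Jansen \emph{et al.} maps $w$ to $g(w)=2w^2/(3w^2-2w+1)$ with positive probability~\cite{Jansen,HIQDC}. Applied to every link, it turns a network with $m=4$ into one with $m=1$, Werner parameter $g(w)$, and positive link success probability. Since $g(0.516)>0.694>3^{-1/3}$, Theorem~\ref{thm:main} gives fidelity tending to one at $w=0.516$. A seed therefore exists, and $w_c(n,4)<0.516$.
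\end{remark}

\subsection{Simultaneous Requests}

For $n=2$, switches and edges of the cube coincide.

\begin{lemma}
\label{lem:bypass}
Let $n=2$, and fix a seed with $j$ layers. For large $D$ there are an integer $b=\Theta(\sqrt D)$ and a family of trunks, each with $b$ detours through disjoint blocks, such that:
\begin{enumerate}
\item no switch is claimed by more than $4j2^j+1$ trunks;
\item every edge $\{x,x\oplus e_i\}$ has a \emph{bypass} of three trunks,
\[
x\to x\oplus e_{i^*}\to x\oplus e_{i^*}\oplus e_i\to x\oplus e_i;
\]
\item every trunk belongs to at most $9jb$ bypasses.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Split the layers as evenly as possible into classes $I_0,I_1,I_2$, indexed modulo three. Let $b$ be the largest power of two with $jb^2\le\lfloor D/3\rfloor$, and let $G=\mathbb F_2^{\log_2b}$. Since $jb^2\le|I_a|\le4jb^2$, we can partition $I_a$ into cells $T_a(\mu,h)$, indexed by $\mu,h\in G$, each with between $j$ and $4j$ layers.

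Fix one block in every cell. Let $V_a(\mu,h)$ be the copy of $V$ in that block, and pick a layer $\iota_a(\mu,h)\in V_a(\mu,h)$. Define the linear labels
\[
\lambda_a(x)=\sum_{\mu,h\in G}x_{\iota_a(\mu,h)}\,h\ \in G.
\]
The label $\lambda_a$ depends only on coordinates in $I_a$. Flipping either $\iota_a(\mu,h)$ or all of $V_a(\mu,h)$ adds $h$ to it.

For $i\in T_a(\mu,\nu)$, declare $\{x,x\oplus e_i\}$ a trunk if $\lambda_{a+1}(x)=\mu$. This condition is the same at both endpoints. The detours of this trunk use the blocks of the $b$ cells $T_{a+1}(\nu,h)$, $h\in G$.

\emph{Claims.} An edge $\{z,z\oplus e_i\}$ with $i\in T_a(\mu,\nu)$ can be a rung only for a layer-$i$ trunk at $z\oplus1_{V_{a+1}(\nu,h)}$. This requires $\lambda_{a+1}(z)+h=\mu$, which determines $h$. So each edge is a rung for at most one trunk.

Next, an edge in the block of $T_{a+1}(\nu,h)$ lies in exactly one $j$-dimensional subcube spanned by that block. A trunk claiming the edge for a seed has an endpoint $x$ in this subcube, and its layer lies in $T_a(\lambda_{a+1}(x),\nu)$. There are at most $2^j\cdot4j$ such trunks. This proves the first property.

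\emph{Bypasses.} Given $\{x,x\oplus e_i\}$ with $i\in T_a(\mu,\nu)$, set
\[
i^*=\iota_{a+1}\bigl(\lambda_{a+2}(x),\ \mu+\lambda_{a+1}(x)\bigr).
\]
Flipping $i$ changes neither $\lambda_{a+1}$ nor $\lambda_{a+2}$, so both endpoints give the same $i^*$. The first index of the cell of $i^*$ is $\lambda_{a+2}(x)$. Hence the layer-$i^*$ edges at $x$ and at $x\oplus e_i$ are trunks. Also $\lambda_{a+1}(x\oplus e_{i^*})=\mu$, so the middle edge is a trunk.

\emph{Loads.} If a trunk $\{y,y\oplus e_i\}$ with $i\in I_a$ is the middle of a bypass, then $i^*=\iota_{a+1}(\lambda_{a+2}(y),h)$ for some $h$. This leaves at most $b$ possibilities. Now suppose a trunk in layer $\iota_{a+1}(\mu',h)$ is a side of a bypass. The bypassed edge is then incident to one of the trunk's two endpoints $x$, and its layer lies in $T_a(h+\lambda_{a+1}(x),\nu)$ for some $\nu$. This leaves at most $2\cdot b\cdot4j$ possibilities. The total is at most $9jb$.
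\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:all}]
By Lemmas~\ref{lem:trunk} and~\ref{lem:bypass}, every trunk receives $M=\lfloor c_1b\rfloor$ pairs with error $2^{-c_1b}$.

Activate each request independently with probability $\alpha=\min\{1,c_1/(36j)\}$. Following~\cite{Valiant}, each active request picks an independent uniform vertex $z$. Both of its QPUs route to $z$ by correcting coordinates in increasing order. We call these two paths its legs. All of these choices are independent of the link outcomes and the switch awards.

Consider a directed edge in layer $i\in\{1,\dots,D\}$. Only $2^{i-1}$ starting QPUs can use it, and each does so with probability $\alpha2^{-i}$. Every QPU starts at most one leg. An undirected edge therefore lies on at most $\alpha$ legs in expectation.

Replace every edge of every leg by its bypass. The expected load of a trunk is then at most $9jb\alpha\le c_1b/4$. One leg uses a given trunk at most once as a middle, since it uses each layer at most once. It uses the trunk at most four times as a side, since it has at most two edges at each endpoint of the trunk. The load is thus a sum of independent contributions from the requests, each between $0$ and $10$.

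Condition on one request being active and on its route, which traverses at most $6D$ trunks. By the Chernoff bound, the other requests load a given trunk beyond $M-10$ with probability $2^{-\Omega(b)}$. Serve, by swapping, every active request whose trunks all have load at most $M$. A given request is served with probability at least
\[
\alpha\bigl(1-6D\,2^{-\Omega(b)}\bigr)\ge\alpha/2=:\eta
\]
for large $D$. Service is independent of the states of the trunks. The delivered pair therefore has error at most $(6D\,2^{-c_1b})^{1/2}=2^{-\Omega(\sqrt k)}$.

For the converse, cut the cube along its first layer. All $N/2$ antipodal requests cross this cut, and the expected number of Werner pairs generated across it is $mpN/2$. We use squashed entanglement, as in~\cite{KimPopovski}. It is at most one for a qubit pair, additive on products, superadditive, and convex. It does not increase on average under LOCC, and it is at least the coherent information~\cite{CW}. A delivered pair with error $o(1)$ thus carries at least $1-o(1)$ units. The expected number of delivered pairs is therefore at most $(1+o(1))mpN/2$.
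\end{IEEEproof}

\end{document}
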